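\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\bu{{\bf u}}
\def\w{{\bf w}}
\def\z{{\bf z}}
\def\cN{\mathcal{N}}
\def\Leb{\mathcal{L}^1}
\def\Dt{\widetilde{D}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the nonautonomous chain rule formula\\ for $BV$ functions of one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Crasta and De Cicco for the derivative of $v(x)=B(x,\bu(x))$. Here $\bu$ is a vector valued $BV$ function on an interval, and $B$ is $BV$ in the first variable and $C^1$ in the second. If $B(x,\cdot)$ is replaced by its Bernstein polynomial, the formula reduces to the Leibniz rule, and the general case follows by dominated convergence. Vol'pert's chain rule, the coarea formula and the differentiation theorems for measures are not used.
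\end{abstract}

\noindent{\small{\bf Key words.} Chain rule, $BV$ functions, Leibniz rule, Bernstein polynomials}

\smallskip
\noindent{\small{\bf AMS subject classifications.} Primary: 26A45; Secondary: 26A24, 41A10}

\section{Introduction}

The chain rule for functions of bounded variation goes back to Vol'pert \cite{vol} (see also \cite[Theorem 3.96]{AFP}). On an interval it says that, for $f\in C^1(\R^d)$ and $\bu\in BV(]a,b[;\R^d)$,
\begin{equation}\label{volpert}
D(f(\bu))=(D_\w f)(\bu)\cdot\Dt\bu+\sum_{x\in J_\bu}\big[f(\bu(x_+))-f(\bu(x_-))\big]\delta_x ,
\end{equation}
where $\Dt\bu$ is the nonatomic part of $D\bu$ and $J_\bu$ is the jump set. Ambrosio and Dal Maso \cite{adm} found the corresponding statement for Lipschitz $f$.

Lower semicontinuity problems and conservation laws with discontinuous flux lead to compositions $v(x)=B(x,\bu(x))$ in which $B$ is itself irregular in $x$. For scalar $u$ these were studied by De Cicco, Fusco and Verde \cite{dcfv}; see \cite{cdm} for recent developments.

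For vector valued $\bu$ on an interval, Crasta and De Cicco \cite[Theorem 4.1]{cdc} proved, under assumptions recalled in Section~\ref{s:chain}, that
\begin{equation}\label{main}
\begin{split}
Dv={}&(\nabla_xB)(x,\bu)\,\Leb+\psi(x,\bu)\,\lambda+(D_\w B)(x,\bu)\cdot\Dt\bu\\
&+\sum_{x\in\cN\cup J_\bu}\big[B(x_+,\bu(x_+))-B(x_-,\bu(x_-))\big]\delta_x .
\end{split}
\end{equation}
Here $\psi(\cdot,\w)\lambda$ is the Cantor part of $(D_xB)(\cdot,\w)$, and $\cN$ is a countable set containing the jumps of all the functions $B(\cdot,\w)$. Their proof mollifies $B$ in $x$ and then approximates $\bu$ by specially built step functions. Ambrosio, Crasta, De Cicco and De Philippis \cite{acdd} later obtained a version in several variables, under related assumptions, by a blow-up argument.

\bigskip
Our purpose is to give a simpler proof of \eqref{main}. We approximate neither $\bu$ nor the dependence of $B$ on $x$. Instead, for each fixed $x$, we replace $B(x,\cdot)$ by its Bernstein polynomial
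\[
B_n(x,\w)=\sum_{\z\in Z_n}B(x,\z)\,p_{n,\z}(\w).
\]
Then $B_n(x,\bu(x))$ is a finite sum of products of $BV$ functions, so \eqref{main} for $B_n$ is the Leibniz rule. Each integrand in that formula is made of Bernstein polynomials, or their gradients, evaluated at a point independent of $n$. Hence it converges pointwise, and the assumptions provide the dominating functions.

The route from the product rule to a chain rule through polynomials is well known when there is no dependence on $x$. It is a standard proof of It\^o's formula \cite[Chapter IV]{ry}, and Brena and Gigli \cite{bg} use it to prove Vol'pert's formula on RCD spaces. Smoothing in the state variable in order to apply a product rule is also familiar from the It\^o--Wentzell formula (see \cite{kry}). What we add is the observation that this route also handles $BV$ dependence on $x$, with Cantor parts and simultaneous jumps, provided that the polynomials come from a positive linear operator acting on $\w$ alone.

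Sections~\ref{s:bv} and~\ref{s:approx} recall the two classical tools, with their short proofs. The theorem is proved in Section~\ref{s:chain}, and Section~\ref{s:comp} compares the argument with those of \cite{cdc} and \cite{acdd}.

\section{Products of $BV$ functions of one variable}\label{s:bv}

Let $I=]a,b[$ be an open interval, bounded or not, and let $\Leb$ be the Lebesgue measure on $I$. A function $\bu\in L^1(I;\R^d)$ is in $BV(I;\R^d)$ if its distributional derivative $D\bu$ is a finite measure. As in \cite{cdc}, the $BV$ functions in our assumptions are always \emph{good representatives} (see \cite[Section 3.2]{AFP}). Thus $\bu$ is bounded, has one-sided limits $\bu(x_\pm)$ at every point, and is continuous outside the countable set $J_\bu=\{x:\bu(x_+)\ne\bu(x_-)\}$. We have
\begin{equation}\label{dec}
D\bu=\Dt\bu+\sum_{x\in J_\bu}\big[\bu(x_+)-\bu(x_-)\big]\delta_x,
\qquad \Dt\bu=\nabla\bu\,\Leb+D^c\bu .
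\end{equation}
The \emph{diffuse part} $\Dt\bu$ vanishes on countable sets, and the \emph{Cantor part} $D^c\bu$ is singular with respect to $\Leb$. A \emph{Cantor measure} is a positive nonatomic measure singular with respect to $\Leb$. We write $D_\w$ for the gradient in the variable $\w\in\R^d$.

\begin{lemma}[Leibniz rule]\label{l:leib}
Let $K\in BV(I)$, let $\bu\in BV(I;\R^d)$ and let $p$ be a polynomial on $\R^d$. Then $Kp(\bu)\in BV(I)$ and
\[
\Dt\big(Kp(\bu)\big)=p(\bu)\,\Dt K+K\,(D_\w p)(\bu)\cdot\Dt\bu .
\]
\end{lemma}

\begin{proof}
Let $F,G\in BV(I)$. Fubini's theorem for $DF\otimes DG$ on the parts $\{s<t\}$ and $\{s\ge t\}$ of the square $]x,y]^2$ gives the usual integration by parts formula
\[
(FG)(y_+)-(FG)(x_+)=\int_{]x,y]}F(t_-)\,dDG(t)+\int_{]x,y]}G(s_+)\,dDF(s).
\]
Hence $FG\in BV(I)$ and $\Dt(FG)=F\,\Dt G+G\,\Dt F$; the values of $F$ and $G$ on a countable set do not matter in this identity. The lemma follows for monomials by induction on the degree, and for all $p$ by linearity.
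\end{proof}

\section{A polynomial approximation result}\label{s:approx}

The following properties of Bernstein polynomials are classical (see \cite{ber}, and \cite{ver} for derivatives in several variables).

\begin{lemma}\label{l:bern}
Let $Q=[-R,R]^d$. For every $n\ge1$ there are a finite set $Z_n\subset Q$ and polynomials $p_{n,\z}$, $\z\in Z_n$, such that
\[
P_nf:=\sum_{\z\in Z_n}f(\z)\,p_{n,\z}
\]
has the following properties, for every $f\colon Q\to\R$ and every $\w\in Q$:
\begin{itemize}
\item[(i)] $|P_nf(\w)|\le\max_{Z_n}|f|$, and $P_nf(\w)\to f(\w)$ if $f$ is continuous;
\item[(ii)] $|D_\w P_nf(\w)|\le\sqrt d\,L$ if $f$ is $L$-Lipschitz, and $D_\w P_nf(\w)\to D_\w f(\w)$ if $f\in C^1(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation and a dilation, we may work on $Q=[0,1]^d$. Put $b_{n,k}(t)=\binom nk t^k(1-t)^{n-k}$, $Z_n=\{0,\frac1n,\dots,1\}^d$ and $p_{n,\z}(\w)=\prod_j b_{n,nz^j}(w^j)$. Then $P_nf(\w)=\E f(X_n)$, where the components of $nX_n$ are independent binomial variables with parameters $(n,w^j)$. By Chebyshev's inequality $X_n\to\w$ in probability, and (i) follows.

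The identity $b_{n,k}'=n(b_{n-1,k-1}-b_{n-1,k})$, with $b_{n-1,-1}=b_{n-1,n}=0$, gives
\[
\partial_iP_nf(\w)=\E\Big[n\big(f(Y_n+{\bf e}_i/n)-f(Y_n)\big)\Big].
\]
Here $Y_n$ is defined like $X_n$, except that $nY_n^i$ has parameters $(n-1,w^i)$; again $Y_n\to\w$ in probability. If $f$ is $L$-Lipschitz, the quantity in square brackets is bounded by $L$ in absolute value. If $f\in C^1(Q)$, it equals $\partial_if(Y_n)+o(1)$ uniformly, by the mean value theorem. This proves (ii).
\end{proof}

\section{The chain rule formula in $BV(]a,b[;\R^d)$}\label{s:chain}

We keep the labels of \cite[Theorem 4.1]{cdc}. That statement also assumes that $B$ is locally bounded and, as (A4), that $(D_\w B)(\cdot,\w)$ is in $BV$ for every $\w$. We shall not need these two assumptions.

\begin{theorem}\label{t:chain}
Let $B\colon I\times\R^d\to\R$ satisfy the following conditions.
\begin{itemize}
\item[(A1)] Each $B(\cdot,\w)$ is in $BV(I)$, and its jumps lie in a countable set $\cN\subset I$ independent of $\w$.
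\item[(A2)] For each compact $M\subset\R^d$ there is a finite positive Borel measure $\mu_M$ on $I$ such that, as measures,
\[
|(D_xB)(\cdot,\w)-(D_xB)(\cdot,\w')|\le|\w-\w'|\,\mu_M\qquad\text{for all }\w,\w'\in M.
\]
\item[(A3)] $B(x,\cdot)\in C^1(\R^d)$ for $x\in I\setminus\cN$, and for each compact $M\subset\R^d$ there is a constant $D_M$ such that $|D_\w B|\le D_M$ on $(I\setminus\cN)\times M$.
\item[(A5)] There is a finite Cantor measure $\lambda$ on $I$ with $(D^c_xB)(\cdot,\w)\ll\lambda$ for all $\w$.
\end{itemize}
Write $(\Dt_xB)(\cdot,\w)=(\nabla_xB)(\cdot,\w)\,\Leb+\psi(\cdot,\w)\,\lambda$, with densities chosen continuous in $\w$. If $\bu\in BV(I;\R^d)$, then $v(x):=B(x,\bu(x))$ is in $BV(I)$ and \eqref{main} holds. That is, for all $\phi\in C^1_c(I)$,
\begin{equation}\label{weak}
\begin{split}
-\int_I\phi'v\,dx={}&\int_I\phi\,(\nabla_xB)(x,\bu)\,dx+\int_I\phi\,\psi(x,\bu)\,d\lambda\\
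&+\int_I\phi\,(D_\w B)(x,\bu)\cdot\nabla\bu\,dx+\int_I\phi\,(D_\w B)(x,\bu)\cdot dD^c\bu\\
&+\sum_{x\in\cN\cup J_\bu}\phi(x)\big[B(x_+,\bu(x_+))-B(x_-,\bu(x_-))\big],
\end{split}
\end{equation}
where the integrals and the series converge absolutely.
\end{theorem}

For each $\w$ the two densities are determined only up to null sets, so a choice has to be made before substituting $\w=\bu(x)$. Continuity in $\w$ is the choice made in \cite[Remark 4.2]{cdc}. The next lemma checks that it is possible, by the usual argument with a countable dense set (compare \cite[Lemma 3.9]{acdd}).

We put $m:=\Leb+\lambda$. For a finite positive measure $\mu$, we denote by $d\mu/dm\in L^1(m)$ a finite Borel density of its absolutely continuous part with respect to $m$. Note that $|f|\,m\le\mu$ implies $|f|\le d\mu/dm$ $m$-a.e.

\begin{lemma}\label{l:dens}
There is a function $g\colon I\times\R^d\to\R$, Borel in $x$ and continuous in $\w$, such that $(\Dt_xB)(\cdot,\w)=g(\cdot,\w)\,m$ for every $\w\in\R^d$.
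\end{lemma}

\begin{proof}
By (A5), $(\Dt_xB)(\cdot,\w)=g_\w\,m$ for some Borel function $g_\w$. By (A2), for $k\in\mathbb N$ and $\w,\w'\in Q_k:=[-k,k]^d$,
\begin{equation}\label{lip}
|g_\w-g_{\w'}|\le|\w-\w'|\,\frac{d\mu_{Q_k}}{dm}\qquad m\text{-a.e.}
\end{equation}
Outside a single $m$-null Borel set $E$, this holds for all $k$ and all $\w,\w'\in Q_k\cap\Q^d$. For $x\notin E$ let $g(x,\cdot)$ be the continuous extension of $\w\mapsto g_\w(x)$ from $\Q^d$ to $\R^d$, and for $x\in E$ let $g(x,\cdot)=0$. Given any $\w$, let $\w'\to\w$ in \eqref{lip} along a sequence in $\Q^d$. This gives $g(\cdot,\w)=g_\w$ $m$-a.e.
\end{proof}

Since $\lambda\perp\Leb$, the function $g$ is an admissible choice both for $\nabla_xB$ and for $\psi$. Any other choice that is continuous in $\w$ for almost every $x$ agrees with $g(x,\cdot)$ on $\Q^d$, hence on $\R^d$, for almost every $x$ (with respect to $\Leb$ and $\lambda$ respectively). So the first two integrals on the right of \eqref{weak} always add up to $\int_I\phi\,g(x,\bu)\,dm$.

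\begin{proof}[Proof of Theorem \ref{t:chain}]
Fix a cube $Q=[-R,R]^d$ containing the range of $\bu$, and let $P_n$ be given by Lemma~\ref{l:bern}. Define
\[
B_n(x,\cdot):=P_n[B(x,\cdot)],\qquad g_n(x,\cdot):=P_n[g(x,\cdot)].
\]
We first write the formula for $B_n$, and then let $n\to\infty$.

\medskip\noindent
{\sc Step 1.} Consider the finite sum
\[
v_n(x):=B_n(x,\bu(x))=\sum_{\z\in Z_n}B(x,\z)\,p_{n,\z}(\bu(x)).
\]
By Lemma~\ref{l:leib} with $K=B(\cdot,\z)$, we have $v_n\in BV(I)$ and
\[
\Dt v_n=g_n(x,\bu)\,m+(D_\w B_n)(x,\bu)\cdot\Dt\bu .
\]
Taking one-sided limits term by term, we see that $B_n(x_\pm,\cdot)=P_n[B(x_\pm,\cdot)]$ and that the jump of $v_n$ at $x$ is
\[
j_n(x):=B_n(x_+,\bu(x_+))-B_n(x_-,\bu(x_-)).
\]
It vanishes outside $\cN\cup J_\bu$. By \eqref{dec}, for $\phi\in C^1_c(I)$,
\begin{equation}\label{weakn}
-\int_I\phi'v_n\,dx=\int_I\phi\,g_n(x,\bu)\,dm+\int_I\phi\,(D_\w B_n)(x,\bu)\cdot d\Dt\bu+\sum_{x\in\cN\cup J_\bu}\phi(x)j_n(x).
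\end{equation}

\medskip\noindent
{\sc Step 2.} Put $L:=D_Q$ and $r:=R\sqrt d$. By (A3), $B(x,\cdot)$ is $L$-Lipschitz on $Q$ for $x\notin\cN$. Taking limits along $I\setminus\cN$, the same is true of $B(x_\pm,\cdot)$ for every $x\in I$. By (A2),
\begin{equation}\label{sigma}
|(D_xB)(\cdot,\z)|\le\sigma:=|(D_xB)(\cdot,0)|+r\mu_Q\qquad\text{for all }\z\in Q.
\end{equation}
In particular, for each $\z\in Q$ we have $|g(\cdot,\z)|\le d\sigma/dm$ $m$-a.e., and $|B(x_+,\z)-B(x_-,\z)|\le\sigma(\{x\})$ for all $x$.

Now we apply Lemma~\ref{l:bern}, with $x$ fixed, to $B(x,\cdot)$, $g(x,\cdot)$ and $B(x_\pm,\cdot)$. It gives the limits
\begin{align*}
v_n(x)&\to v(x)&&\text{for }x\notin\cN,\\
g_n(x,\bu(x))&\to g(x,\bu(x))&&\text{for all }x,\\
(D_\w B_n)(x,\bu(x))&\to(D_\w B)(x,\bu(x))&&\text{for }x\notin\cN,\\
j_n(x)&\to B(x_+,\bu(x_+))-B(x_-,\bu(x_-))&&\text{for all }x,
\intertext{and the bounds}
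|v_n(x)|&\le|B(x,0)|+Lr&&\text{for }x\notin\cN,\\
|g_n(x,\bu(x))|&\le(d\sigma/dm)(x)&&\text{for $m$-a.e. }x,\\
|(D_\w B_n)(x,\bu(x))|&\le\sqrt d\,L&&\text{for }x\notin\cN,\\
|j_n(x)|&\le\sigma(\{x\})+\sqrt d\,L\,|\bu(x_+)-\bu(x_-)|&&\text{for all }x.
\end{align*}
For the last bound, write
\[
j_n(x)=P_n\big[B(x_+,\cdot)-B(x_-,\cdot)\big](\bu(x_+))+\big[B_n(x_-,\bu(x_+))-B_n(x_-,\bu(x_-))\big],
\]
and use (i) for the first term and (ii) for the second.

The countable set $\cN$ is negligible for $\Leb$ and for $|\Dt\bu|$. The four bounds are, in order, locally integrable for $\Leb$, integrable for $m$, integrable for $|\Dt\bu|$, and summable over $\cN\cup J_\bu$. By dominated convergence, \eqref{weakn} tends to \eqref{weak}.

The last three bounds also show that the right-hand side of \eqref{main} is a finite measure. Finally, $|v|\le|B(\cdot,0)|+L|\bu|$ outside $\cN$, so $v\in L^1(I)$. Hence $v\in BV(I)$.
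\end{proof}

\begin{remark}
Assumption (A2) was used only in Lemma~\ref{l:dens} and in \eqref{sigma}. The theorem therefore holds, with the same proof, if $|\w-\w'|$ in (A2) is replaced by $\omega_M(|\w-\w'|)$ for a nondecreasing modulus of continuity $\omega_M$. One makes the same replacement in \eqref{lip} and writes $\omega_Q(r)\mu_Q$ in \eqref{sigma}.
\end{remark}

\section{Comparison with other proofs}\label{s:comp}

In \cite{cdc}, formula \eqref{volpert} is applied to a mollification of $B$ in $x$, and each resulting term needs its own limiting argument. The diffuse term is treated with the coarea formula and (A4). The hardest term is the one containing the $x$-derivative, because mollification spreads a jump of $B(\cdot,\w)$ over an interval in which $\bu$ may also jump. It is first computed for step functions. The general case then requires the approximation of \cite[Lemmas 3.1 and 3.2]{cdc}, which is adapted to both $\cN$ and $J_\bu$, and an interchange of two limits.

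The theorem of \cite{acdd} covers functions of several variables, which we do not consider. Its proof first shows, by mollification in $x$, that $v$ is locally in $BV$. It then establishes fine properties of $B$ and $D_\w B$, assuming a modulus of continuity for $(D_\w B)(x,\cdot)$ that is uniform in $x$. The diffuse part of $Dv$ is identified by Besicovitch's differentiation theorem and a blow-up with tangent measures. Even in one variable, this scheme needs an a priori bound on $Dv$, a differentiation theorem, and a separate computation of the jumps.

Both proofs have to control $B$ and $\bu$ together on small neighbourhoods of a point. In the proof above this is needed only for a product of two functions, in Lemma~\ref{l:leib}. The operator $P_n$ takes finite linear combinations of the functions $B(\cdot,\z)$, so it commutes with $D_x$, with one-sided limits in $x$, and with the decomposition \eqref{dec}. For this reason a single limit, taken at fixed $x$, gives all the terms of \eqref{main} together with the fact that $v\in BV(I)$. Vol'pert's formula \eqref{volpert} is not an ingredient: it is recovered, on bounded intervals, as the special case $B(x,\w)=f(\w)$.

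\end{document}
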